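# The $\ell^{q,p}$ cohomology of nilpotent Lie groups beyond the Pansu–Rumin range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pansu and Rumin proved that the $\ell^{q,p}$ cohomology of a Carnot group vanishes when $1/p-1/q$ is above one threshold, and does not vanish below another. We extend their weight bounds to all simply connected nilpotent Lie groups and raise the non-vanishing bound. We then determine the exact vanishing range, for $1<p<q<\infty$ and in every degree, for the Engel group and for all products of Euclidean, Heisenberg and Cartan groups. For the Engel group the boundary of the range is a broken line, so vanishing does not depend on $1/p-1/q$ alone.

## 1. Introduction

Let $G$ be a simply connected nilpotent Lie group of dimension $n$, with Lie algebra $\mathfrak g$, and let $1\le k\le n$. As in [PR], $\ell^{q,p}H^k(G)$ is the space of $\ell^p$ $k$-cocycles on a bounded geometry simplicial model of $G$, modulo those that are coboundaries of $\ell^q$ cochains. Throughout,
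$$1<p<q<\infty,\qquad \sigma=\frac1p-\frac1q ,$$
and $p',q'$ are the conjugate exponents.

### Known results

Let $G$ be a Carnot group of homogeneous dimension $Q$, and let $w_{\min}(k)$ and $w_{\max}(k)$ be the extreme weights of $H^k(\mathfrak g)$. Pansu and Rumin [PR, Theorem 1.1] proved:

- $\ell^{q,p}H^k(G)=0$ if $Q\sigma\ge w_{\max}(k)-w_{\min}(k-1)$;
- $\ell^{q,p}H^k(G)\ne0$ if $Q\sigma<\max\{1,\ w_{\min}(k)-w_{\max}(k-1)\}$.

They also proved the second statement for other positive gradings [PR, §9]. Their theorem is sharp when $H^{k-1}(\mathfrak g)$ and $H^k(\mathfrak g)$ each have a single weight. Their example of a gap is the Engel group in degrees 2 and 3, where their results give vanishing for $\sigma\ge3/7$ and non-vanishing for $\sigma<3/10$.

Later work treats endpoint exponents on groups where the theorem is already sharp: Euclidean and Heisenberg groups [BFP1, BFP2, PT1] and the Cartan group [BR]. The bounds above are still the ones used in [PT2], and to my knowledge they have not been improved.

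### New results

A *weighted basis* of $\mathfrak g$ is a basis $X_1,\dots,X_n$ with positive integer weights $w_i$ whose structure constants satisfy $c_{ij}^l=0$ for $w_l<w_i+w_j$. Put $Q=\sum w_i$. Keeping only the constants with $w_l=w_i+w_j$ gives a graded Lie algebra $\mathfrak g_0$. We call the basis *graded* if $\mathfrak g_0=\mathfrak g$. Every $\mathfrak g$ has a weighted basis adapted to its lower central series, and then $\mathfrak g_0$ is the associated Carnot algebra.

Let $b_k=\dim H^k(\mathfrak g_0)$, and list the weights of $H^k(\mathfrak g_0)$ with multiplicity as $\lambda^k_1\le\dots\le\lambda^k_{b_k}$. Define $r_0=0$ and $r_k=b_{k-1}-r_{k-1}$. We shall see that $1\le r_k\le b_k$. Set
$$N_k^+=\lambda^k_{b_k}-\lambda^{k-1}_1,\qquad N_k^-=\max_{1\le i\le r_k}\bigl(\lambda^k_i-\lambda^{k-1}_{r_{k-1}+i}\bigr).$$

**Theorem 1.** *For every simply connected nilpotent Lie group $G$ and every weighted basis:*

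1. *if $Q\sigma\ge N_k^+$, then $\ell^{q,p}H^k(G)=0$;*
2. *if $Q\sigma<N_k^-$, then $\ell^{q,p}H^k(G)\neq0$.*

Part 1 was known for Carnot groups with their Carnot grading. In part 2, the term $i=1$ alone is at least $w_{\min}(k)-w_{\max}(k-1)$. The other terms can close the gap entirely.

**Corollary.** *Let $\mathfrak g_0$ be the quotient of the free $c$-step nilpotent Lie algebra on $m\ge2$ generators of weight 1 by at most $m-2$ homogeneous relations of degree at least 2. Then $\ell^{q,p}H^2(G)=0$ if and only if $\sigma\ge c/Q$.*

Indeed, by Hopf's formula the weights of $H^2(\mathfrak g_0)$ are the degrees of a minimal set of relations. They are at most $c+1$, and at most $m-2$ of them are smaller. Since $r_2=m-1$, we get $N_2^-=N_2^+=c$. If one relation is quadratic, [PR, Theorem 1.1] leaves all of $1/Q\le\sigma<c/Q$ undecided.

**Theorem 2.** *Let $G$ be the Engel group, with brackets $[X,Y]=Z$ and $[X,Z]=T$. Then*
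$$\ell^{q,p}H^2(G)=0\iff \frac{31}p-\frac{28}q\ge12\ \text{ and }\ \frac{30}p-\frac{31}q\ge11,$$
$$\ell^{q,p}H^3(G)=0\iff \frac{28}p-\frac{31}q\ge9\ \text{ and }\ \frac{31}p-\frac{30}q\ge12.$$

For example, $\ell^{8,2}H^2(G)=0$ and $\ell^{2,8/7}H^2(G)\ne0$, although $\sigma=3/8$ in both cases. So no choice of threshold for $\sigma$ can make the Pansu–Rumin theorem sharp for all Carnot groups.

Call a Carnot group *pure* if each $H^j(\mathfrak g)$ has a single weight $\lambda^j$, and put $a(j)=\lambda^j-\lambda^{j-1}$. Euclidean spaces, Heisenberg groups and the Cartan group are pure.

**Theorem 3.** *Let $G=G_1\times\dots\times G_m$, where $G_i$ is pure, with dimension $n_i$, homogeneous dimension $Q_i$ and gaps $a_i(j)$. Put*
$$\nu_k=\min\Bigl\{\sum_{i=1}^m\frac{Q_i}{a_i(j_i)}\ :\ 1\le j_i\le n_i,\quad k\le\sum_i j_i\le k+m-1\Bigr\}.$$
*Then $\ell^{q,p}H^k(G)=0$ if and only if $\sigma\ge1/\nu_k$.*

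For $\mathbb H^1\times\mathbb R$ in degree 2 the threshold is $1/3$, where [PR, Theorem 1.1] gives the bounds $1/5$ and $2/5$. Theorems 2 and 3, together with [PR] in degrees $1$ and $n$, settle all simply connected nilpotent Lie groups of dimension at most 4. We do not determine the exact range for every Carnot group.

The contracted complex used below is Rumin's [R1]. The use of other gradings, including the weights $(1,2,3,4)$ on the Engel group, comes from his study of heat decay and relations [R2]. Proving non-vanishing by pairing with rescaled test forms follows [PR, §9]. Theorem 3 is an analogue of the product formula for Novikov–Shubin invariants [Lü, Chapter 2].

## 2. Tools

We identify forms with their coefficients in a left-invariant coframe. Write $\|f\|_{h,p}=\sum_{|I|\le h}\|X^If\|_p$, and let $W^p$ be the Fréchet space of smooth $f$ for which all these norms are finite. The Sobolev inequality gives $\|f\|_{h,q}\lesssim\|f\|_{h+n+1,p}$. For a kernel $\varphi$ put
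$$\rho(\varphi)f(x)=\int_Gf(xg)\varphi(g)\,dg .$$

### 2.1. A criterion for vanishing

Let $(\Omega,d)$ be the de Rham complex. A *model* is a complex $(E,D)$ of smooth vector-valued functions on $G$, with maps $\iota:E\to\Omega$, $\pi:\Omega\to E$ and $\kappa:\Omega\to\Omega$ of degrees $0,0,-1$. We require $D,\iota,\pi,\kappa$ to be left-invariant differential operators satisfying
$$d\iota=\iota D,\qquad\pi d=D\pi,\qquad\pi\iota=1,\qquad1-\iota\pi=d\kappa+\kappa d.\tag{1}$$
The de Rham complex is itself a model. We write $\langle\cdot,\cdot\rangle$ for the integral pairing with dual-valued functions, and $D^t$ for the formal transpose.

Let $R_g$ be right translation. For a compactly supported measure $\mu$, put $\mathcal A_\mu=\int R_g^*\,d\mu(g)$. If $\mu$ is a probability measure, Cartan's formula gives
$$1-\mathcal A_\mu=d\mathcal S_\mu+\mathcal S_\mu d,\qquad \mathcal S_\mu=-\int\!\!\int_0^1R^*_{\exp(t\log g)}\,i_{\log g}\,dt\,d\mu(g).\tag{2}$$
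Both operators are bounded for every norm $\|\cdot\|_{h,p}$. If $\mu$ has a smooth density, then $\mathcal A_\mu$ maps finite sums of derivatives of $L^r$ forms into $W^r$, for every $r$. In a model, $A_\mu=\pi\mathcal A_\mu\iota$ and $S_\mu=\pi\mathcal S_\mu\iota$ satisfy $1-A_\mu=DS_\mu+S_\mu D$.

**Lemma 4.** *In any model the following are equivalent.*

*(a) $\ell^{q,p}H^k(G)=0$.*

*(b) There are $C,h$ such that, for all compactly supported smooth $\alpha$ of degree $k-1$ and $\eta$ dual to degree $k$,*
$$|\langle D\alpha,\eta\rangle|\le C\|D\alpha\|_{h,p}\|D^t\eta\|_{q'}.$$

*(c) The same holds with $\|D^t\eta\|_{h,q'}$ in place of $\|D^t\eta\|_{q'}$.*

*Proof.* By [PR, Theorem 3.3], for any sufficiently large $h,h'$, statement (a) means that every closed $k$-form with $\|\omega\|_{h,p}<\infty$ has a primitive with $\|\beta\|_{h',q}<\infty$. Take $h\ge h'+n+1$ and smooth by (2). It follows that (a) is equivalent to:

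(V) Every closed element of $W^p$ of degree $k$ has a primitive in $W^q$.

By (1), property (V) does not depend on the model.

Assume (V). On the Fréchet space of closed elements of $W^p$, consider the functionals $\omega\mapsto\langle\omega,\eta\rangle$ with $\|D^t\eta\|_{q'}\le1$. They are pointwise bounded, because $\langle D\beta,\eta\rangle=\langle\beta,D^t\eta\rangle$. The Banach–Steinhaus theorem gives (b). Clearly (b) implies (c).

Assume (c), and let $\omega\in W^p$ be closed. Let $\mu_L$ be the uniform probability on $\exp([0,L]Z_0)$, where $Z_0\neq0$ is central. Then $A_{\mu_L}$ averages each coefficient along $Z_0$. Since $1<p<\infty$, we have $A_{\mu_L}\omega\to0$ in $W^p$ as $L\to\infty$. Thus $\omega=\lim DS_{\mu_L}\omega$.

As $C_c^\infty$ is dense in $W^p$, (c) holds with $\omega$ in place of $D\alpha$. By Hahn–Banach, the functional $D^t\eta\mapsto\langle\omega,\eta\rangle$ is represented by a finite sum $\beta$ of derivatives of $L^q$ functions. So $D\beta=\omega$. For smooth $\mu$, the element $A_\mu\beta+S_\mu\omega$ is a primitive in $W^q$. ∎

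We record two consequences. First, in the de Rham model (c) is symmetric in $\alpha$ and $\eta$, so
$$\ell^{q,p}H^k(G)=0\iff\ell^{p',q'}H^{n-k+1}(G)=0.\tag{3}$$
Second, (b) holds if every closed $\omega\in C_c^\infty$ of degree $k$ has decompositions
$$\omega=D\beta_J+\omega_J,\qquad\|\beta_J\|_q\le C\|\omega\|_{h,p},\qquad\|\omega_J\|_\infty\to0\quad(J\to\infty).\tag{4}$$

### 2.2. The contracted complex

Fix a weighted basis. For $0\le\epsilon\le1$, let $\mathfrak g_\epsilon$ have structure constants $\epsilon^{w_l-w_i-w_j}c_{ij}^l$. Let $G_\epsilon$ be $\mathbb R^n$ with the corresponding Campbell–Hausdorff product, which is polynomial in $\epsilon$. Then $G_1=G$, and Lebesgue measure is a Haar measure on each $G_\epsilon$.

For $s\ge1$, the map $\delta_s=\operatorname{diag}(s^{w_i})$ is an isomorphism $G_{1/s}\to G$. On a component of weight $w$, its pullback $\delta_s^*$ acts by $f\mapsto s^wf\circ\delta_s$.

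We consider matrices whose entries are polynomials in $\epsilon$ and the left-invariant fields $X_i$ of $G_\epsilon$. Such a matrix is *homogeneous* if its entries from weight $w$ to weight $w'$ are combinations of monomials $\epsilon^mX^I$ with $w(I)-m=w'-w$. Here $w(I)$ is the total weight of $X^I$. The pullback $\delta_s^*$ intertwines the values of a homogeneous matrix at $\epsilon=1$ and at $\epsilon=1/s$. Moreover, coefficientwise for $0<\epsilon\le1$,
$$\text{an entry from weight }w\text{ to weight }w'\text{ is both }O(1)\text{ and }O(\epsilon^{w-w'}).\tag{5}$$
The de Rham differential of $G_\epsilon$ is homogeneous.

**Lemma 5.** *Let $E=C^\infty\otimes H^\bullet(\mathfrak g_0)$. There are homogeneous matrices $\iota,\pi,\kappa$ and $D=d_c$ satisfying (1) modulo $\epsilon^Q$. For a graded basis they do not involve $\epsilon$, and $(E,d_c)$ is a model.*

*Proof.* Write $d=d_0+d'$, where $d_0$ is the Chevalley–Eilenberg differential of $\mathfrak g_0$. Finite-dimensional Hodge theory gives weight-preserving maps: the inclusion $\iota_0$ of harmonic forms, the projection $\pi_0$ onto them, and the partial inverse $\kappa_0$ of $d_0$. They satisfy (1) for $d_0$ with $D=0$, and also $\kappa_0^2=0$, $\kappa_0\iota_0=0$, $\pi_0\kappa_0=0$.

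Modulo $\epsilon$, the operator $d'$ strictly raises weight. Hence $\kappa_0d'$ is nilpotent modulo $\epsilon$, and so also modulo $\epsilon^Q$. The homological perturbation lemma (see [Cr]) then says that (1) holds modulo $\epsilon^Q$ for
$$\iota=(1+\kappa_0d')^{-1}\iota_0,\quad\pi=\pi_0(1+d'\kappa_0)^{-1},\quad\kappa=(1+\kappa_0d')^{-1}\kappa_0,\quad d_c=\pi_0d'\iota .$$
Replace the inverses by sufficiently long partial sums of the geometric series. For a graded basis the series terminate. ∎

On $G_0$, the operator $d_c:E^{k-1}\to E^k$ strictly raises weight, and it is nonzero. Indeed, $H^k(\mathfrak g_0)\neq0$ by [Di], and the constant elements of $E^k$ are closed, hence exact by the Poincaré lemma. In particular, the gaps $a(j)$ of a pure group are positive.

### 2.3. A homotopy at each scale

Put $\varphi_s=s^{-Q}\varphi\circ\delta_s^{-1}$. An *$s$-average* is an operator $\rho(\varphi_s)$ on $G$, where $\varphi$ stays in a bounded subset of $C_c^\infty(\mathbb R^n)$ independent of $s\ge1$. By Young's inequality,
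$$\|\rho(\varphi_s)\|_{p\to q}\lesssim s^{-Q\sigma},\qquad\|\rho(\varphi_s)\|_{1\to\infty}\lesssim s^{-Q}.\tag{6}$$
Fix a smooth compactly supported probability density $\phi$, and write $\mathcal A_s=\mathcal A_{\phi_s}$ and $\mathcal S=\mathcal S_\phi$.

**Lemma 6.** *There are operators $\mathcal K_s$ with $\mathcal A_s-\mathcal A_{2s}=d\mathcal K_s+\mathcal K_sd$ such that the following holds. The conjugates of $\mathcal A_s$ and $\mathcal K_s$ by $\delta_s^*$ are matrices of convolution operators on $G_{1/s}$ whose kernels are bounded in $C_c^\infty$. For a graded basis these kernels do not depend on $s$.*

*Proof.* The conjugate of $\mathcal A_s-\mathcal A_{2s}$ is $\mathcal A_{\phi-\phi_2}$ on $G_\epsilon$, where $\epsilon=1/s$. The function $\phi-\phi_2$ has integral zero, so it is the divergence of a compactly supported smooth vector field. Write this field as $\sum\psi_iX_i$ in the frame of $G_\epsilon$. The $\psi_i$ are bounded in $C_c^\infty$, uniformly in $\epsilon$. The $X_i$ are divergence free, so $\phi-\phi_2=\sum X_i\psi_i$.

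Differentiating the identity
$$\int\psi(ge^{tX})R_g^*\,dg=\mathcal A_\psi R^*_{e^{-tX}}$$
gives $\mathcal A_{X\psi}=-\mathcal A_\psi(di_X+i_Xd)$. So we may take the conjugate of $\mathcal K_s$ to be $-\sum\mathcal A_{\psi_i}i_{X_i}$. The kernel bounds follow because $R_g^*$ acts on the coframe by a matrix that is polynomial in $(g,\epsilon)$. ∎

Thus an entry of $\mathcal A_s$ or $\mathcal K_s$ from weight $w$ to weight $w'$ is $s^{w-w'}$ times an $s$-average. This remains true after composing on either side with homogeneous matrices. Indeed, composing $\rho(\varphi)$ with $X_i$ applies a left- or right-invariant derivative to $\varphi$.

For a graded basis, put $A_s=\pi\mathcal A_s\iota$, $K_s=\pi\mathcal K_s\iota$ and $S=\pi\mathcal S\iota$. For closed $\omega\in E^k$ with compact support, we get
$$\omega=d_c\Bigl(S\omega+\sum_{0\le j<J}K_{2^j}\omega\Bigr)+A_{2^J}\omega.\tag{7}$$
The last term tends to zero uniformly, by (6), because two weights in degree $k\ge1$ differ by less than $Q$.

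### 2.4. Summing the scales

The following is a standard device, often attributed to Bourgain [Bo].

**Lemma 7.** *Let $V_j$, $j\ge0$, be linear operators with*
$$\|V_j\|_{1/a\to1/b}\le C(a,b)\,2^{je(a,b)}$$
*for all $(a,b)$ near $(1/p,1/q)$. Suppose that $e$ is affine, $\partial_ae<0<\partial_be$, and $e(1/p,1/q)\le0$. Then the sums $\sum_{j<J}V_j$ are bounded from $L^p$ to $L^q$ by a constant depending only on these data.*

*Proof.* Only the case $e(1/p,1/q)=0$ needs proof. Take a nearby point $(a,b)$ with $e(a,b)=0$, a small $\delta>0$, and $f$ with $\|f\|_{1/a}=1$. Given $\lambda>0$, define $j_0\in\mathbb R$ by $2^{j_0\partial_be}=\lambda^{-1/b}$.

The sum of the terms $V_jf$ with $j\le j_0$ has $L^{1/(b+\delta)}$ norm $\lesssim\lambda^{-\delta/b}$. The sum of the others has $L^{1/(b-\delta)}$ norm $\lesssim\lambda^{\delta/b}$. Chebyshev's inequality gives
$$\Bigl|\Bigl\{\Bigl|\sum V_jf\Bigr|>2\lambda\Bigr\}\Bigr|\lesssim\lambda^{-1/b}.$$
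So we have weak type bounds along a segment through $(1/p,1/q)$. Since $p<q$, the Marcinkiewicz theorem gives the strong bound. ∎

## 3. Proof of Theorem 1

We use Lemma 4 in the de Rham model.

### Vanishing

The homogeneous matrix $\Pi=1-d\kappa-\kappa d$ commutes with $d$ and equals $\iota\pi$ modulo $\epsilon^Q$. Applying (5) to $\iota$ and $\pi$, we see that:

- on $k$-forms, the entries of $\Pi$ with source weight $w$ are $O(\epsilon^{\,w-\lambda^k_{b_k}})$;
- on $(k-1)$-forms, the entries of $\Pi$ with target weight $w'$ are $O(\epsilon^{\,\lambda_1^{k-1}-w'})$.

Consider $\Pi\mathcal K_s\Pi$ on $k$-forms of $G$. By Lemma 6, the entry from $w$ to $w'$ of its conjugate by $\delta_s^*$ has a kernel that is $O(s^{N_k^+-w+w'})$ in $C_c^\infty$. Undoing the conjugation, every entry of $\Pi\mathcal K_s\Pi$ is $s^{N_k^+}$ times an $s$-average. Hence, for all $p<q$,
$$\|\Pi\mathcal K_s\Pi\|_{p\to q}\lesssim s^{N_k^+-Q\sigma}.$$

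For closed $\omega\in C_c^\infty$ we have $\omega=\Pi^2\omega+d(\kappa\omega+\kappa\Pi\omega)$. Therefore
$$\omega=d\Bigl(\kappa\omega+\kappa\Pi\omega+\Pi\mathcal S\Pi\omega+\sum_{j<J}\Pi\mathcal K_{2^j}\Pi\omega\Bigr)+\Pi\mathcal A_{2^J}\Pi\omega .$$
The first three terms have $L^q$ norm $\lesssim\|\omega\|_{h,p}$ for large $h$. Lemma 7 bounds the sum when $Q\sigma\ge N_k^+$. The last term tends to zero uniformly, as in (7). This proves (4).

### Non-vanishing

Let $M^\epsilon$ be the $b_k\times b_{k-1}$ matrix of $d_c:E^{k-1}\to E^k$. Its entries lie in the enveloping algebra $U(\mathfrak g_\epsilon)$.

**Step 1: the rank.** The algebra $U(\mathfrak g_0)$ is a Noetherian domain, so it has a skew field of fractions $\mathbb D$. For a central $Z_0\ne0$ in $\mathfrak g_0$ we have $di_{Z_0}+i_{Z_0}d=Z_0$, which is central and invertible in $\mathbb D$. So the matrices $d$ of $G_0$ form an exact complex over $\mathbb D$. By (1) at $\epsilon=0$, so do the matrices $d_c$. Hence $M^0$ has rank $r_k$. As $M^0\neq0$, we get $1\le r_k\le b_k$.

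**Step 2: removing unwanted weights.** Fix $1\le i\le r_k$, and put $\lambda^+=\lambda_i^k$ and $\lambda^-=\lambda^{k-1}_{r_{k-1}+i}$. At most $i-1$ rows of $M^\epsilon$ have weight $<\lambda^+$. At most $r_k-i$ columns have weight $>\lambda^-$.

Using Poincaré–Birkhoff–Witt monomials, identify the elements of order at most $m$ in each $U(\mathfrak g_\epsilon)$ with one vector space $U_m$, of dimension $u_m=\binom{m+n}{n}$. Define real vector spaces of columns and of rows by
$$\mathcal X^\epsilon=\{x\in U_m^{b_{k-1}}:\ M^\epsilon x\text{ has no component of weight}<\lambda^+\},$$
$$\mathcal Y^\epsilon=\{y\in U_m^{b_k}:\ yM^\epsilon\text{ has no component of weight}>\lambda^-\}.$$
If $c$ bounds the order of $M^\epsilon$, each vanishing component imposes at most $u_{m+c}$ linear conditions. Since $u_{m+c}/u_m\to1$, we can fix $m$ so that, for all $\epsilon$,
$$\dim\mathcal X^\epsilon>(b_{k-1}-i)u_m,\qquad\dim\mathcal Y^\epsilon>(b_k-r_k+i-1)u_m .$$
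Along some sequence of positive $\epsilon\to0$, these spaces converge in Grassmannians to spaces $\mathcal X$ and $\mathcal Y$. We view the limits as spaces of vectors over $U(\mathfrak g_0)$.

A $\mathbb D$-subspace of $\mathbb D^N$ of dimension $e$ projects injectively to some set of $e$ coordinates. So it meets $U_m^N$ in real dimension at most $eu_m$. It follows that the right $\mathbb D$-span of $\mathcal X$ has codimension at most $i-1$, and the left $\mathbb D$-span of $\mathcal Y$ has codimension at most $r_k-i$.

These codimensions add up to less than the rank of $M^0$. Hence $yM^0x\ne0$ for some $x\in\mathcal X$ and $y\in\mathcal Y$. Choose $x^\epsilon\in\mathcal X^\epsilon$ and $y^\epsilon\in\mathcal Y^\epsilon$ converging to them.

**Step 3: test forms.** Choose $f,g\in C_c^\infty$ with $\int g\,(yM^0x)f\neq0$. On $G_\epsilon$ put
$$\alpha^\epsilon=\iota x^\epsilon f,\qquad\eta^\epsilon=(y^\epsilon\pi)^tg .$$
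By Lemma 5, $\langle d\alpha^\epsilon,\eta^\epsilon\rangle\to\int g\,(yM^0x)f\ne0$, and
$$d\alpha^\epsilon=\iota M^\epsilon x^\epsilon f+O(\epsilon^Q),\qquad d^t\eta^\epsilon=(y^\epsilon M^\epsilon\pi)^tg+O(\epsilon^Q).$$
By (5), the weight $w$ component of $d\alpha^\epsilon$ is $O(\epsilon^{\lambda^+-w})$ in $C_c^\infty$. The component of $d^t\eta^\epsilon$ dual to weight $w$ is $O(\epsilon^{w-\lambda^-})$.

Transport both to $G$ by $\delta_s$, with $s=1/\epsilon$. This composes coefficients with $\delta_s^{-1}$, multiplies weight $w$ components by $s^{-w}$, and multiplies their duals by $s^{w-Q}$. The pairing is unchanged, and the transported forms satisfy
$$\|d\alpha\|_{h,p}\lesssim s^{-\lambda^++Q/p},\qquad\|d^t\eta\|_{q'}\lesssim s^{\lambda^--Q/q}.$$
If the cohomology vanishes, Lemma 4(b) forces $Q\sigma\ge\lambda^+-\lambda^-$. ∎

## 4. The Engel group: proof of Theorem 2

By (3), it suffices to treat degree 2. Write $(a,b)=(1/p,1/q)$.

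Realize $G$ as $\mathbb R\times\mathbb R^3$, with points $(x,v)$, $v=(y,z,t)$, and product
$$(x,v)(x',v')=(x+x',\,v+M_xv'),\qquad M_x(y,z,t)=\bigl(y,\ z+xy,\ t+xz+\tfrac12x^2y\bigr).$$
The left-invariant fields are
$$X=\partial_x,\quad Y=\partial_y+x\partial_z+\tfrac12x^2\partial_t,\quad Z=\partial_z+x\partial_t,\quad T=\partial_t .$$
We also use the coordinates $(x,\bar v)$, where $\bar v=(\bar y,\bar z,\bar t)=M_{-x}v$. Thus $\bar t=t-xz+\frac12x^2y$. In these coordinates,
$$X=\partial_x-\bar y\,\partial_{\bar z}-\bar z\,\partial_{\bar t},\quad Y=\partial_{\bar y},\quad Z=\partial_{\bar z},\quad T=\partial_{\bar t}.\tag{8}$$
Haar measure is Lebesgue measure in both systems.

Give $X,Y,Z,T$ the weights $1,2,3,4$. This basis is graded, with $Q=10$. The space $H^1(\mathfrak g)$ has basis $\theta_X,\theta_Y$, of weights 1 and 2. The space $H^2(\mathfrak g)$ has basis $\theta_Y\wedge\theta_Z$, $\theta_X\wedge\theta_T$, both of weight 5.

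We use the model $(E,d_c)$. On functions, $d_cf=(Xf,Yf)$. The operator $u\mapsto d_c(u,0)$ is homogeneous of degree 4.

### 4.1. The two conditions are necessary

Suppose $\ell^{q,p}H^2(G)=0$. Let $\psi=(\psi_1,\psi_2)\in C_c^\infty$ satisfy
$$X\psi_1+Y\psi_2=0.\tag{9}$$
This says $d_c^t\psi=0$. Since $H_c^3(\mathbb R^4)=0$, the transposes of (1) show that $\psi=d_c^t\eta$ for some compactly supported $\eta$. Lemma 4(b) gives, for $u\in C_c^\infty$,
$$\Bigl|\int u\psi_1\Bigr|\lesssim\|d_c(u,0)\|_{h,p}\|\psi\|_{q'}.$$
Apply this to $u\circ\delta_s^{-1}$ and to $(\psi_1,s\psi_2)\circ\delta_s^{-1}$, which again satisfies (9). With $s=\ell^3$ and $\ell\ge1$, we obtain
$$\Bigl|\int u\psi_1\Bigr|\lesssim\ell^{30\sigma-12}\,\|u\|_{h+4,p}\,\bigl(\|\psi_1\|_{q'}+\ell^3\|\psi_2\|_{q'}\bigr).\tag{10}$$

For functions $c(x)$ and $F(v)$ we have $XYF=ZF$, $XZF=TF$ and $XTF=0$. Hence
$$\psi_1=c\,TF-c'\,ZF+c''\,YF,\qquad\psi_2=-c'''F$$
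solves (9). Fix a smooth $\chi\ge0$ supported in $[-2,2]$ and equal to 1 on $[-1,1]$. Fix a nonzero smooth $F_0\ge0$ supported in $[-1,1]^3$. We take $c(x)=\chi(x/\ell)$ and make two choices of $F$. For both choices, on $|x|\le2\ell$,
$$TF=O(1),\qquad ZF=O(\ell),\qquad YF=O(\ell^2).$$
So $|\psi_1|+\ell^3|\psi_2|=O(1)$.

*First choice: $F=F_0(\ell^2y,\ell z,t)$.* The support of $\psi$ has measure $O(\ell^{-2})$, and $\bar v\in[-5,5]^3$ on it. Take
$$u=\chi\Bigl(\frac{x}{2\ell}\Bigr)\Phi(\bar v),$$
where $\Phi\in C_c^\infty(\mathbb R^3)$ equals $\bar t$ on that cube. By (8), $\|u\|_{h+4,p}\lesssim\ell^{a}$.

On the support of $\psi$ we have $u=\bar t$. Since $Y\bar t=Z\bar t=0$ and $T\bar t=1$, integration by parts gives
$$\int u\psi_1=-\int c\int F=-\ell^{-2}\int\chi\int F_0.$$
So (10) gives $\ell^{-2}\lesssim\ell^{30\sigma-12+a-2(1-b)}$. Letting $\ell\to\infty$ yields $31a-28b\ge12$.

*Second choice: $F=F_0$.* The support of $\psi$ has measure $O(\ell)$. Take $u=\chi(2x)\,\partial_tF_0$. Then $\int u\psi_1$ is a positive constant independent of $\ell$. So (10) gives $1\lesssim\ell^{30\sigma-12+1-b}$, which yields $30a-31b\ge11$.

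### 4.2. An averaging estimate

For $\varphi\in C_c^\infty(G)$, $\ell\ge1$ and a measurable function $\zeta$ with $|\zeta|\le1$, define
$$B_\ell f(x,v)=\int_0^1\zeta(\theta)\,(\rho(\varphi)f)(x+\theta\ell,v)\,d\theta .$$
Let $\Delta_1$ be the closed triangle with vertices $(0,0)$, $(1,0)$, $(\frac12,\frac16)$. Let $\Delta_2$ be the closed triangle with vertices $(1,1)$, $(1,0)$, $(\frac12,\frac16)$.

**Lemma 8.** *Uniformly in $\zeta$ and $\ell$,*
$$\|B_\ell\|_{1/a\to1/b}\lesssim\begin{cases}\ell^{-a-2b}&\text{on }\Delta_1,\\ \ell^{-1+b}&\text{on }\Delta_2.\end{cases}$$

*Proof.* By Riesz–Thorin it suffices to treat the four vertices. At $(0,0)$ and $(1,1)$ the bound $O(1)$ is clear. If $\varphi$ is supported in $\{|x|\le c_0\}$, then $\int|\rho(\varphi)f|(x,v)\,dx\le2c_0\|\varphi\|_\infty\|f\|_1$. Therefore
$$\|B_\ell\|_{1\to\infty}\le2c_0\|\varphi\|_\infty\,\ell^{-1}.\tag{11}$$
It remains to show that $\|B_\ell\|_{2\to6}\lesssim\ell^{-5/6}$.

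We use Strichartz's theorem for the cone [Str]. It states that if $\mathsf q$ is a quadratic form of signature $(2,1)$ on $\mathbb R^3$ and $d\mu=\delta(\mathsf q(\xi))\,d\xi$, then $\|\widehat{g\,d\mu}\|_{L^6(\mathbb R^3)}\lesssim\|g\|_{L^2(\mu)}$. This implies
$$\Bigl\|\int_{\mathbb R}F\bigl(x,\ t-xz+\tfrac12x^2y\bigr)\,dx\Bigr\|_{L^6(dv)}\lesssim\|F\|_{L^2(\mathbb R^2)}.\tag{12}$$
To see this, let $F$ be a Schwartz function and $\hat F$ its Fourier transform in the second variable. The integral in (12) is a constant times
$$\iint\hat F(x,\lambda)e^{iv\cdot\xi}\,dx\,d\lambda,\qquad\xi=\lambda\bigl(\tfrac12x^2,-x,1\bigr).$$
The point $\xi$ parametrizes the cone $\xi_2^2=2\xi_1\xi_3$ up to a null set. The measure $dx\,d\lambda=d\xi_2\,d\xi_3/|\xi_3|$ is a constant multiple of $\mu$. Plancherel's theorem gives (12), and Fatou's lemma extends it to all nonnegative $F\in L^2$.

Now put $\mathcal Jf(v)=\int_{\mathbb R}|\rho(\varphi)f|(x,v)\,dx$. Use the group law, the identity $M_x=M_{x+x'}M_{-x'}$, and the compact support of $\varphi$. For some $c_1$ this gives
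$$\mathcal Jf(v)\lesssim\int_{\mathbb R}\int_{|v'|\le c_1}|f(x,v+M_xv')|\,dv'\,dx .$$
By Cauchy–Schwarz, the inner integral is $\lesssim F(x,\,t-xz+\frac12x^2y)$, where
$$F(x,r)^2=\int_{\{\bar v\,:\,|\bar t-r|\le c_1\}}|f(x,M_x\bar v)|^2\,d\bar v .$$
Since $\|F\|_2^2=2c_1\|f\|_2^2$, (12) gives $\|\mathcal Jf\|_6\lesssim\|f\|_2$.

For $j\in\mathbb Z$, let $f_j$ be the restriction of $f$ to the slab $j\ell-c_0\le x\le(j+2)\ell+c_0$. These slabs have bounded overlap. For $x\in[j\ell,(j+1)\ell]$ we have $|B_\ell f(x,v)|\le\ell^{-1}\mathcal Jf_j(v)$. Hence
$$\|B_\ell f\|_6^6\lesssim\ell^{-5}\sum_j\|f_j\|_2^6\lesssim\ell^{-5}\|f\|_2^6 .\qquad∎$$

### 4.3. A better primitive

Start from (7). By Lemma 6 and the weights above,
$$K_s\omega=(u,\tilde u),\qquad u=s^4\rho(\varphi_s)\omega,\qquad\tilde u=s^3\rho(\tilde\varphi_s)\omega,$$
where $\varphi$ and $\tilde\varphi$ are fixed rows of two test functions. The component $u$ is the larger one. We spread it along $X$ by adding an exact form.

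Put $L=s^{4/3}$ and
$$f(x,v)=L\int_0^1(1-\theta)\,u(x+\theta L,v)\,d\theta,\qquad K_s'\omega=K_s\omega+d_cf=(u+Xf,\ \tilde u+Yf).$$
Since $d_c^2=0$, (7) remains true with $K'_s$ in place of $K_s$. Integration by parts and the formulas for the vector fields give
$$u+Xf=\int_0^1u(x+\theta L,v)\,d\theta,$$
$$Yf=L\int_0^1(1-\theta)\Bigl(Yu-\theta L\,Zu+\tfrac12\theta^2L^2\,Tu\Bigr)(x+\theta L,v)\,d\theta .$$
The functions $Yu$, $Zu$ and $Tu$ are respectively $s^2$, $s$ and $1$ times $s$-averages of $\omega$ with fixed kernels. The resulting coefficients $Ls^2$, $L^2s$ and $L^3$ are all at most $s^4$.

So, apart from $\tilde u$, each entry of $K_s'$ is a sum of at most three operators of the form
$$V_sg=s^4\,\bigl(B_\ell(g\circ\delta_s)\bigr)\circ\delta_s^{-1},\qquad\ell=L/s=s^{1/3}.$$
Here the kernel in $B_\ell$ is fixed, and $\zeta$ may depend on $s$. By scaling, $\|V_s\|_{p\to q}=s^{4-10\sigma}\|B_\ell\|_{p\to q}$. Lemma 8 gives
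$$\|V_s\|_{p\to q}\lesssim\begin{cases}s^{(12-31a+28b)/3}&\text{on }\Delta_1,\\ s^{(11-30a+31b)/3}&\text{on }\Delta_2.\end{cases}\tag{13}$$

Vanishing persists when $q$ increases. So it suffices to prove (4) on the boundary of the claimed range. This boundary is the broken line
$$\Bigl(\frac{12}{31},0\Bigr)\ \longrightarrow\ (a_0,b_0)=\Bigl(\frac{64}{121},\frac{19}{121}\Bigr)\ \longrightarrow\ \Bigl(1,\frac{19}{31}\Bigr),$$
with its two ends removed. On this line $\sigma\ge45/121>3/10$. So the operators $\omega\mapsto\tilde u$, whose norms are $\lesssim s^{3-10\sigma}$, are summable over $s=2^j$. It remains to bound $\sum_{j<J}V_{2^j}$ uniformly in $J$.

The corner lies on the common side of the two triangles:
$$(a_0,b_0)=(1-\vartheta)\bigl(\tfrac12,\tfrac16\bigr)+\vartheta\,(1,0),\qquad\vartheta=\tfrac7{121}.$$
The two open segments of the broken line therefore lie in the interiors of $\Delta_1$ and $\Delta_2$ respectively. On them, (13) and Lemma 7 give the required bound.

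### 4.4. The corner

At $(a_0,b_0)$ we have $p<2<q$. Let $P_m$, $m\in\mathbb Z$, be a smooth even Littlewood–Paley decomposition in the central variable $t$, with $P_m$ supported at frequencies $2^{m-1}\le|\lambda|\le2^{m+1}$. These operators commute with $B_\ell$ and $V_s$.

The operator $B_\ell P_m$ is $B_\ell$ with $\varphi$ replaced by $P_m\varphi$. This kernel is still supported in $\{|x|\le c_0\}$, and $\|P_m\varphi\|_\infty\lesssim2^{-|m|}$. By (11) and Lemma 8,
$$\|B_\ell P_m\|_{1\to\infty}\lesssim2^{-|m|}\ell^{-1},\qquad\|B_\ell P_m\|_{2\to6}\lesssim\ell^{-5/6}.$$
Interpolate and rescale. Since $t$ has weight 4 and the exponents in (13) vanish at the corner, we get
$$\|V_{2^j}P_{m-4j}\|_{p\to q}\lesssim2^{-\vartheta|m|}.$$

Put $\tilde P_i=P_{i-1}+P_i+P_{i+1}$, so that $P_i=\tilde P_iP_i\tilde P_i$. For $1<p\le2\le q<\infty$, the Littlewood–Paley and Minkowski inequalities give
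$$\Bigl\|\sum_i\tilde P_ig_i\Bigr\|_q\lesssim\Bigl(\sum_i\|g_i\|_q^2\Bigr)^{1/2},\qquad\Bigl(\sum_i\|\tilde P_ig\|_p^2\Bigr)^{1/2}\lesssim\|g\|_p .$$
Hence, for each $m$,
$$\Bigl\|\sum_{j<J}V_{2^j}P_{m-4j}g\Bigr\|_q\lesssim2^{-\vartheta|m|}\Bigl(\sum_j\|\tilde P_{m-4j}g\|_p^2\Bigr)^{1/2}\lesssim2^{-\vartheta|m|}\|g\|_p .$$
Summing over $m$ bounds $\sum_{j<J}V_{2^j}$ uniformly in $J$. This completes the proof of Theorem 2. ∎

## 5. Products: proof of Theorem 3

The tensor product of the models $(E_i,d_c)$ of the factors, with the usual signs, is a model $(E,D)$ for $G$. By purity, $d_c:E_i^{j-1}\to E_i^j$ is homogeneous of degree $a_i(j)$.

### Non-vanishing

Let $(j_i)$ attain the minimum $\nu=\nu_k$. Since $d_c\ne0$, we can choose compactly supported $\alpha_i\in E_i^{j_i-1}$ and $\eta_i$ dual to $E_i^{j_i}$ with $\langle d_c\alpha_i,\eta_i\rangle=1$. Choose $I\subset\{2,\dots,m\}$ with $|I|=\sum j_i-k$. Define $\alpha$ and $\eta$ as tensor products whose $i$-th factors are
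$$(\alpha_1,\eta_1)\ \text{ for }i=1,\qquad(\alpha_i,d_c^t\eta_i)\ \text{ for }i\in I,\qquad(d_c\alpha_i,\eta_i)\ \text{ otherwise}.$$
Then $\alpha$ has degree $k-1$, $\eta$ is dual to degree $k$, and $\langle D\alpha,\eta\rangle=\pm1$.

Let $\gamma_s$ dilate each $G_i$ by the factor $s^{-1/a_i(j_i)}$. Its Jacobian is $s^{-\nu}$. Since $d_c^2=0$, every nonzero term of $D\alpha$ or $D^t\eta$ comes from some $d_c:E_i^{j_i-1}\to E_i^{j_i}$ or its transpose. Composing coefficients with $\gamma_s$, we therefore have
$$D(\alpha\circ\gamma_s)=s^{-1}(D\alpha)\circ\gamma_s,\qquad D^t(\eta\circ\gamma_s)=s^{-1}(D^t\eta)\circ\gamma_s .$$
If the cohomology vanishes, Lemma 4(b) gives $s^{\nu-1}\lesssim s^{-2+\nu/p+\nu/q'}$ for all $s\ge1$. Hence $\nu\sigma\ge1$.

### Vanishing

Let $A^i_s$ and $K_s^i$ be the operators of §2.3 on $G_i$. Let $K_s^{i,j}$ equal $K_s^i$ in degree $j$ and zero in other degrees. Put
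$$\Gamma_s^{i,j}=d_cK_s^{i,j}+K_s^{i,j}d_c .$$
Each $\Gamma^{i,j}_s$ is a chain map supported in degrees $j-1$ and $j$, and $\sum_j\Gamma_s^{i,j}=A^i_s-A^i_{2s}$. By purity, the entries of $A_s^i$, of $\Gamma^{i,j}_s$ and of $s^{-a_i(j)}K_s^{i,j}$ are $s$-averages.

By (2) for the product measure, $1-\bigotimes_iA_1^i=DS+SD$ with $S$ continuous on $W^p$. As $J\to\infty$, the kernel of $\bigotimes_iA_1^i$ is the uniform limit of the kernels of
$$\bigotimes_i\bigl(A_1^i-A^i_{2^J}\bigr)=\sum_{\mathbf j,\mathbf s}\ \bigotimes_i\Gamma^{i,j_i}_{s_i},\qquad s_i\in\{1,2,4,\dots,2^{J-1}\}.$$

In each term on the right, choose an index $i$ that minimizes $s_i^{a_i(j_i)}$, and replace that factor by $K_{s_i}^{i,j_i}$. The other factors are chain maps, so the resulting operator $K_{\mathbf j,\mathbf s}$ satisfies
$$DK_{\mathbf j,\mathbf s}+K_{\mathbf j,\mathbf s}D=\bigotimes_i\Gamma^{i,j_i}_{s_i}.$$
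It vanishes in degree $k$ unless $k\le\sum j_i\le k+m-1$. By Young's inequality,
$$\|K_{\mathbf j,\mathbf s}\|_{p\to q}\lesssim\Bigl(\min_is_i^{a_i(j_i)}\Bigr)\prod_is_i^{-Q_i\sigma}.$$

For $l\ge0$, let $V_l$ be the sum, in degree $k$, of those $K_{\mathbf j,\mathbf s}$ for which this minimum lies in $[2^l,2^{l+1})$. In such a term, $s_i\ge2^{l/a_i(j_i)}$ for every $i$. Summing geometric series gives
$$\|V_l\|_{p\to q}\lesssim2^{l(1-\nu_k\sigma)}$$
for all $p<q$, uniformly in $J$. When $\nu_k\sigma\ge1$, Lemma 7 gives (4) with $\beta_J=S\omega+\sum_lV_l\omega$. ∎
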